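\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\ee}{\varepsilon}

\begin{document}

\title{A direct computation of the Szlenk and $w^*$-dentability indices of $C(K)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a non-empty, scattered, compact, Hausdorff space, let $\xi$ be the least ordinal with $CB(K)\leqslant\omega^\xi$, and let $1<p<\infty$. We give a short, self-contained proof of Causey's theorem that $Sz(C(K))=\omega^\xi$ and $Dz(C(K))=Sz(L_p(C(K)))=\omega^{1+\xi}$. All of the upper estimates come from one induction, which combines a pointwise inequality for the Grasberg norm with the Hahn-Banach theorem.
\end{abstract}

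\maketitle

\section{Definitions}

The Szlenk index \cite{Szlenk} and the $w^*$-dentability index count the steps needed to exhaust a dual ball by discarding pieces of small diameter. Let $X$ be a real or complex Banach space, $A\subset X^*$ a $w^*$-compact set, and $\ee>0$. Removing from $A$ every $w^*$-open set $V$ with $\operatorname{diam}(A\cap V)\leqslant\ee$ leaves a set $s_\ee(A)$. Removing only those $V$ which are half-spaces $\{x^*:\operatorname{Re}x^*(x)>a\}$, with $x\in X$ and $a\in\mathbb R$, leaves a set $d_\ee(A)$. The iterates $s_\ee^\alpha(A)$ and $d_\ee^\alpha(A)$ begin with $A$ at $\alpha=0$ and are formed by intersection at limit ordinals. The two indices are
$$Sz(X)=\sup_{\ee>0}\min\{\alpha:s_\ee^\alpha(B_{X^*})=\varnothing\},\qquad
Dz(X)=\sup_{\ee>0}\min\{\alpha:d_\ee^\alpha(B_{X^*})=\varnothing\},$$
where $\min\varnothing=\infty$.

For a compact, Hausdorff space $K$, the Cantor-Bendixson derivatives $K^\alpha$ are obtained in the same way by repeatedly removing isolated points. We put $CB(K)=\min\{\alpha:K^\alpha=\varnothing\}$ and call $K$ \emph{scattered} if $CB(K)<\infty$. In that case $\Gamma(K)$ is the least ordinal of the form $\omega^\xi$ which is at least $CB(K)$. Otherwise $\Gamma(K)=\omega\Gamma(K)=\infty$. We write $L_p(X)$ for the Bochner space over $[0,1]$. Our purpose is a simpler proof of the main result of \cite{Causey}.

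\begin{theorem}[Causey]\label{main}
If $K$ is a non-empty, compact, Hausdorff space and $1<p<\infty$, then
$$Sz(C(K))=\Gamma(K)\qquad\text{and}\qquad Dz(C(K))=Sz(L_p(C(K)))=\omega\Gamma(K).$$
\end{theorem}

For countable $K$, the Szlenk index was found by Samuel \cite{Samuel}, with a direct proof by H\'ajek and Lancien \cite{HL}, and the dentability index by H\'ajek, Lancien and Proch\'azka \cite{HLP}. Brooker \cite{Brooker} treated all ordinal intervals. The proof of the general case in \cite{Causey} identifies the dual of $L_p(C(K))$ and runs a nested induction on three statements, using Hessenberg sums to derive sums of sets. The first equality also follows from Causey's theorem on convex hulls \cite{Hulls}.

The closest earlier work is Causey's note \cite{Short}. It obtains the first equality from the Grasberg norm, used previously in \cite{CGS}, and from the characterization of the Szlenk index by weakly null trees \cite{Alternate}. It does not treat the other two indices. Their upper bound can be deduced from the general estimate $Sz(L_p(X))\leqslant\omega Sz(X)$ of \cite{HS,Lp}, whose proof for arbitrary $X$ uses games and stabilization on trees.

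We take the Grasberg norm and its basic property (Lemma \ref{grasberg}) from \cite{Short}. What we add is the criterion in Lemma \ref{criterion}. It replaces the trees by one application of the Hahn-Banach theorem, and its hypothesis survives integration, so $C(K)$ and $L_p(C(K))$ are handled by the same argument. No description of their duals is needed. We assume only textbook functional analysis, and we prove the known facts about the indices that we use.

\section{Preliminaries}

Let $\partial$ stand for either $s$ or $d$. Directly from the definitions, $\partial_\ee^\alpha$ preserves $w^*$-compactness and inclusions, commutes with translations, and gives smaller sets as $\ee$ increases. Also,
$$\partial_\ee^{\alpha+\beta}(A)=\partial_\ee^\beta(\partial_\ee^\alpha(A)),\qquad \partial_\ee^\alpha(rA)=r\,\partial_{\ee/r}^\alpha(A)\quad(r>0).$$
In particular, the indices are isomorphic invariants. Furthermore, $d_\ee^\alpha$ preserves convexity, and $Sz(X)\leqslant Dz(X)$. In this section $B=B_{X^*}$.

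\begin{proposition}\label{facts}
Let $X$ be a Banach space and $\alpha\geqslant1$ an ordinal.
\begin{enumerate}[(i)]
\item If for each $\ee\in(0,1)$ there is $\theta\in(0,1)$ with $s_\ee^\alpha(B)\subset\theta B$, then $Sz(X)\leqslant\alpha\omega$.
\item If $Sz(X)>\alpha$, then $Sz(X)\geqslant\alpha\omega$. The same holds for $Dz$.
\item $Dz(X)\leqslant Sz(L_p(X))$ for $1<p<\infty$.
\end{enumerate}
\end{proposition}

These facts and their proofs are standard. See \cite{HL} for $(i)$, and Lancien's papers \cite{Lancien,Survey} for $(ii)$ and $(iii)$.

\begin{proof}
$(i)$ For $0<r\leqslant1$ we have $s_\ee^\alpha(rB)=r\,s_{\ee/r}^\alpha(B)\subset r\theta B$. Hence $s_\ee^{\alpha k}(B)\subset\theta^kB$ for all $k$, and $s_\ee^{\alpha k+1}(B)=\varnothing$ once $2\theta^k\leqslant\ee$.

$(ii)$ Let $x^*\in\partial_\ee^\alpha(B)$. As $(k+1)B$ contains $B+y^*$ for each $y^*\in kB$, we have $\partial_\ee^\alpha((k+1)B)\supset x^*+kB$. By induction $kx^*\in\partial_\ee^{\alpha k}(kB)$, so $x^*\in\partial_{\ee/k}^{\alpha k}(B)$ for all $k\geqslant 1$.

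$(iii)$ An $X^*$-valued step function acts on $L_p(X)$ by integration, and its norm as a functional is its $L_q$ norm, where $1/p+1/q=1$. It suffices to show that every step function $h$ with values in $d_{2\ee}^\beta(B)$ lies in $s_\ee^\beta(B_{L_p(X)^*})$. We induct on $\beta$, and only the successor step needs proof.

Put $C=d_{2\ee}^\beta(B)$ and let $h$ take values in $d_{2\ee}(C)$. Fix $\eta>0$ and step functions $f_1,\dots,f_m\in L_p(X)$. Partition $[0,1]$ into finitely many intervals on which $h$ and the $f_l$ are constant. Let $I$ be one of them and $x^*$ the value of $h$ on $I$. Every $w^*$-open half-space containing $x^*$ meets $\{y^*\in C:\|y^*-x^*\|>\ee\}$. By separation, some convex combination $\sum_k a_ky_k^*$ of points of this set is within $\eta$ of $x^*$ at the value of each $f_l$ on $I$. Cut $I$ into intervals of lengths $a_k|I|$, and let $g=y_k^*$ on the $k$th. Doing so for every $I$ gives a $C$-valued step function $g$ with $\|g-h\|>\ee$ and $|\langle g-h,f_l\rangle|\leqslant\eta$ for all $l$. Since step functions are dense in $L_p(X)$ and $\|g\|\leqslant1$, every $w^*$-neighborhood of $h$ contains such a $g$. Both $g$ and $h$ lie in $s_\ee^\beta(B_{L_p(X)^*})$ by the inductive hypothesis, so $h\in s_\ee^{\beta+1}(B_{L_p(X)^*})$.
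\end{proof}

The next lemma localizes to an open set a perturbation argument of Lancien \cite[Lemma 6.2]{Lancien}; compare \cite[Proposition 2.1$(ix)$]{Causey}.

\begin{lemma}\label{local}
Let $D\subset X^*$ be $w^*$-compact, $V\subset X^*$ be $w^*$-open, and $\ee>0$. If $B\cap V\subset D+\ee B$, then $s_{6\ee}^\alpha(B)\cap V\subset s_\ee^\alpha(D)+\ee B$ for every ordinal $\alpha$.
\end{lemma}

\begin{proof}
We induct on $\alpha$, the case $\alpha=0$ being the hypothesis. If $\alpha$ is a limit and $x^*\in s_{6\ee}^\alpha(B)\cap V$, then the $w^*$-compact sets $s_\ee^\beta(D)\cap(x^*+\ee B)$, $\beta<\alpha$, are non-empty and decreasing. They have a common point, as required.

If $x^*\in s_{6\ee}^{\alpha+1}(B)\cap V$, then $x^*$ is the $w^*$-limit of a net $(x_i^*)$ in $s_{6\ee}^\alpha(B)\cap V$ with $\|x_i^*-x^*\|>3\ee$. Choose $y_i^*\in s_\ee^\alpha(D)$ with $\|x_i^*-y_i^*\|\leqslant\ee$, and pass to a subnet along which $y_i^*$ has a $w^*$-limit $y^*\in s_\ee^\alpha(D)$. Then $\|x^*-y^*\|\leqslant\ee$. Hence $\|y_i^*-y^*\|>\ee$ for all $i$, and $y^*\in s_\ee^{\alpha+1}(D)$.
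\end{proof}

We now come to the criterion. When the subspaces $Y$ below have finite codimension, it is the familiar fact that asymptotic uniform smoothness forces $Sz(X)\leqslant\omega$. A transfinite version of that fact, phrased with trees instead of quotients, is in \cite{CD}.

\begin{lemma}\label{criterion}
Let $1<p<\infty$ and let $\alpha\geqslant1$ be an ordinal. Suppose that for each $x$ in a dense subset of $X$ there is a closed subspace $Y\subset X$ such that $Sz(X/Y)\leqslant\alpha$ and
\begin{equation}\label{smooth}
\|x+y\|^p\leqslant\|x\|^p+2^p\|y\|^p\qquad\text{for all }y\in Y.
\end{equation}
Then $Sz(X)\leqslant\alpha\omega$.
\end{lemma}

\begin{proof}
Let $1/p+1/q=1$, fix $\ee\in(0,1)$, and define $\theta\in(0,1)$ by $\theta^q+(\ee/2)^q=1$. By Proposition \ref{facts}$(i)$, it is enough to show that $s_{6\ee}^\alpha(B)\subset\theta B$.

Let $x_0^*\in B$ have norm greater than $\theta$. Choose $x$ in the dense set with $\|x\|<1$ and $|x_0^*(x)|>\theta$, and take the corresponding $Y$. Then $V=\{x^*:|x^*(x)|>\theta\}$ is a $w^*$-open neighborhood of $x_0^*$. For $x^*\in B\cap V$, $y\in B_Y$, and scalars $a,b$, inequality \eqref{smooth} and homogeneity give
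$$|a\,x^*(x)+b\,x^*(y/2)|\leqslant\|ax+by/2\|\leqslant(|a|^p+|b|^p)^{1/p}.$$
Therefore $|x^*(x)|^q+|x^*(y/2)|^q\leqslant1$, which forces $|x^*(y)|\leqslant\ee$. By the Hahn-Banach theorem, $x^*|_Y$ has an extension to $X$ of norm at most $\ee$. Subtracting this extension from $x^*$ shows that
$$B\cap V\subset 2B_{Y^\perp}+\ee B.$$
Since $Y^\perp=(X/Y)^*$, with the same norm and $w^*$-topology, $s_\ee^\alpha(2B_{Y^\perp})=\varnothing$. By Lemma \ref{local}, $s_{6\ee}^\alpha(B)$ does not meet $V$, so it does not contain $x_0^*$.
\end{proof}

\section{The upper estimates}

Let $K$ be infinite and scattered. Then $\Gamma(K)>1$, and by compactness the first empty derivative of $K$ does not occur at a limit ordinal. So there are a power $\lambda$ of $\omega$ and an integer $n$ with
\begin{equation}\label{height}
\Gamma(K)=\lambda\omega,\qquad K^\lambda\neq\varnothing,\qquad K^{\lambda n}=\varnothing.
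\end{equation}
The \emph{Grasberg norm}
$$[f]=\max\{3^j|f(t)|:0\leqslant j<n,\ t\in K^{\lambda j}\}$$
is an equivalent norm on $C(K)$. The following is a variant of the two lemmas in \cite[Section 2]{Short}. Using weights $3^j$ in place of $2^j$ lets us work with a closed set and no error term.

\begin{lemma}\label{grasberg}
For each $f\in C(K)$ there is a closed set $L\subset K$ with $L^\lambda=\varnothing$ such that $[f+g]\leqslant\max\{[f],2[g]\}$ for every $g\in C(K)$ vanishing on $L$.
\end{lemma}

\begin{proof}
If $f=0$, take $L=\varnothing$. Otherwise let $L$ be the union of the closed sets
$$L_j=\{t\in K^{\lambda j}:3^j|f(t)|\geqslant[f]/2\},\qquad 0\leqslant j<n.$$
On $K^{\lambda(j+1)}$ we have $3^j|f|\leqslant[f]/3$, so $L_j^\lambda\subset L_j\cap K^{\lambda(j+1)}=\varnothing$. Cantor-Bendixson derivatives commute with finite unions of closed sets, so $L^\lambda=\varnothing$.

Let $g$ vanish on $L$ and let $t\in K^{\lambda j}$. Then $3^j|f(t)+g(t)|$ is at most $[f]$ if $t\in L$, and at most $[f]/2+[g]$ if $t\notin L$. Neither bound exceeds $\max\{[f],2[g]\}$.
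\end{proof}

\begin{theorem}\label{upper}
If $K$ is compact, Hausdorff, and scattered, and $1<p<\infty$, then $Sz(C(K))\leqslant\Gamma(K)$ and $Sz(L_p(C(K)))\leqslant\omega\Gamma(K)$.
\end{theorem}

\begin{proof}
Let $\Omega$ be either a one-point probability space or $[0,1]$, and put $\sigma=1$ or $\sigma=\omega$ accordingly. Write $X_K=L_p(\Omega;C(K))$, so that $X_K=C(K)$ in the first case. We prove that $Sz(X_K)\leqslant\sigma\Gamma(K)$ by induction on $CB(K)$.

Suppose $K$ is finite, possibly empty. In the first case $X_K$ is finite-dimensional, so $Sz(X_K)=1$. In the second, $X_K$ is isomorphic to $L_p(K\times[0,1])$, whose dual ball $B$ is uniformly convex. Any $x^*\in s_\ee(B)$ is a $w^*$-limit of midpoints $(x^*+x_i^*)/2$ with $x_i^*\in B$ and $\|x_i^*-x^*\|>\ee/2$. These lie in $\theta B$ for some $\theta<1$ depending only on $\ee$, so $Sz(X_K)\leqslant\omega$ by Proposition \ref{facts}$(i)$.

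Suppose $K$ is infinite. Take $\lambda$ and $n$ as in \eqref{height}, and give $X_K$ the equivalent norm $(\int_\Omega[f(u)]^p\,du)^{1/p}$. Let $f\in X_K$ be a simple function. Apply Lemma \ref{grasberg} to each of its finitely many values, and let $L$ be the union of the resulting sets. Then $L$ is closed and $L^\lambda=\varnothing$. Let $Y$ be the kernel of the restriction map $X_K\to X_L$. For $g\in Y$,
$$[f(u)+g(u)]^p\leqslant[f(u)]^p+2^p[g(u)]^p\qquad\text{for almost every }u\in\Omega,$$
and integrating gives \eqref{smooth}.

For the usual norms, Tietze's theorem lifts each simple function in $X_L$ to one of equal norm in $X_K$. So the restriction map is onto, and $X_K/Y$ is isomorphic to $X_L$. As $CB(L)\leqslant\lambda<CB(K)$, the inductive hypothesis gives $Sz(X_K/Y)\leqslant\sigma\Gamma(L)\leqslant\sigma\lambda$. Simple functions are dense in $X_K$, so Lemma \ref{criterion} yields $Sz(X_K)\leqslant\sigma\lambda\omega=\sigma\Gamma(K)$.
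\end{proof}

\section{The lower estimates}

Here $K$ is any non-empty, compact, Hausdorff space, $B=B_{C(K)^*}$, and $\delta_t$ is evaluation at $t$. We use the averaging argument of \cite[Lemma 4.1]{Causey}, but keep track of point masses only.

\begin{lemma}\label{lower}
If $t\in K^\alpha$, then $\delta_t\in s_{1/2}^\alpha(B)$ and $\delta_t\in d_{1/2}^{\omega\alpha}(B)$.
\end{lemma}

\begin{proof}
The first assertion follows by induction, because $t\mapsto\delta_t$ is $w^*$-continuous and distinct point masses are at distance $2$.

For the second, only the step from $\alpha$ to $\alpha+1$ needs proof. Put $C_k=d_{1/2}^{\omega\alpha+k}(B)$, and let $\mu_F$ be the average of the point masses over a finite set $F$. We claim that $\mu_F\in C_k$ whenever $F\subset K^\alpha$ has $2^k$ points. For $k=0$ this is the inductive hypothesis. If the claim holds for $k$ and $F$ has $2^{k+1}$ points, split $F$ into halves $G$ and $H$. Then $\mu_F$ is the midpoint of $\mu_G,\mu_H\in C_k$, so it lies in the convex set $C_k$. Any half-space containing $\mu_F$ contains $\mu_G$ or $\mu_H$, and both are at distance $1$ from $\mu_F$. Hence $\mu_F\in C_{k+1}$, proving the claim.

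If $t\in K^{\alpha+1}$, every neighborhood of $t$ contains $2^k$ points of $K^\alpha$. Thus $\delta_t$ is a $w^*$-limit of averages lying in $C_k$, and so $\delta_t\in\bigcap_kC_k=d_{1/2}^{\omega(\alpha+1)}(B)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{facts}$(iii)$,
$$Sz(C(K))\leqslant Dz(C(K))\leqslant Sz(L_p(C(K))).$$
If $K$ is not scattered, Lemma \ref{lower} shows that all three indices are $\infty$. If $K$ is scattered, then by Theorem \ref{upper} it remains to show that $Sz(C(K))\geqslant\Gamma(K)$ and $Dz(C(K))\geqslant\omega\Gamma(K)$.

For infinite $K$, take $\lambda$ as in \eqref{height}. Lemma \ref{lower} gives $Sz(C(K))>\lambda$ and $Dz(C(K))>\omega\lambda$. Proposition \ref{facts}$(ii)$ improves these to
$$Sz(C(K))\geqslant\lambda\omega=\Gamma(K),\qquad Dz(C(K))\geqslant\omega\lambda\omega=\omega\Gamma(K).$$

For finite $K$ we have $\Gamma(K)=1\leqslant Sz(C(K))$. Fix $t\in K$. Any half-space containing $0$ contains $\delta_t$ or $-\delta_t$, so $0\in d_{1/2}(B)$. Hence $Dz(C(K))>1$, and Proposition \ref{facts}$(ii)$ gives $Dz(C(K))\geqslant\omega$.
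\end{proof}

\begin{thebibliography}{99}

\bibitem{Brooker} P.A.H. Brooker, \emph{Szlenk and $w^*$-dentability indices of the Banach spaces $C([0,\alpha])$}, J. Math. Anal. Appl. 399 (2013), 559--564.

\bibitem{Alternate} R.M. Causey, \emph{An alternate description of the Szlenk index with applications}, arXiv:1507.01993.

\bibitem{Hulls} R.M. Causey, \emph{The Szlenk index of injective tensor products and convex hulls}, arXiv:1604.07875.

\bibitem{Causey} R.M. Causey, \emph{Szlenk and $w^*$-dentability indices of $C(K)$}, arXiv:1605.01969.

\bibitem{Lp} R.M. Causey, \emph{The Szlenk index of $L_p(X)$ and $A_p$}, arXiv:1701.06226.

\bibitem{Short} R.M. Causey, \emph{A short calculation of the Szlenk index of spaces of continuous functions}, arXiv:2305.08147.

\bibitem{CD} R.M. Causey, S.J. Dilworth, \emph{$\xi$-asymptotically uniformly smooth, $\xi$-asymptotically uniformly convex, and $(\beta)$ operators}, arXiv:1607.01362.

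\bibitem{CGS} R.M. Causey, E. Galego, C. Samuel, \emph{Szlenk index of $C(K)\widehat{\otimes}_\pi C(L)$}, arXiv:2012.13439.

\bibitem{HL} P. H\'ajek, G. Lancien, \emph{Various slicing indices on Banach spaces}, Mediterr. J. Math. 4 (2007), 179--190.

\bibitem{HLP} P. H\'ajek, G. Lancien, A. Proch\'azka, \emph{Weak$^*$ dentability index of spaces $C([0,\alpha])$}, J. Math. Anal. Appl. 353 (2009), 239--243.

\bibitem{HS} P. H\'ajek, Th. Schlumprecht, \emph{The Szlenk index of $L_p(X)$}, Bull. Lond. Math. Soc. 46 (2014), 415--424.

\bibitem{Lancien} G. Lancien, \emph{On the Szlenk index and the weak$^*$-dentability index}, Quart. J. Math. Oxford 47 (1996), 59--71.

\bibitem{Survey} G. Lancien, \emph{A survey on the Szlenk index and some of its applications}, Rev. R. Acad. Cienc. Exactas F\'is. Nat. Ser. A Mat. 100 (2006), 209--235.

\bibitem{Samuel} C. Samuel, \emph{Indice de Szlenk des $C(K)$}, S\'eminaire de G\'eom\'etrie des espaces de Banach, Vol. I--II, Publ. Math. Univ. Paris VII (1983), 81--91.

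\bibitem{Szlenk} W. Szlenk, \emph{The non existence of a separable reflexive Banach space universal for all separable reflexive Banach spaces}, Studia Math. 30 (1968), 53--61.

\end{thebibliography}

\end{document}
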